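\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}

\title[WIE approximation of forced wave equations]{A short proof of the weighted inertia-energy approximation of forced wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of a theorem of Mainini and Percivale: minimizers of weighted inertia-energy functionals converge, up to subsequences, to solutions of forced nonlinear wave equations. The energy estimate comes from a single test function, which compares a minimizer with its own past values.
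\end{abstract}

\maketitle

\begin{flushleft}
{\bf AMS Classification Numbers (2020):\,} 35L71, 49J45
\end{flushleft}

\section{Introduction}

De Giorgi proposed to obtain solutions of second order Cauchy problems as limits of minimizers of exponentially weighted space-time integrals, now called \emph{weighted inertia-energy} (WIE) functionals. This note concerns the forced defocusing wave equation
\begin{equation}\label{wave}
w''-\Delta w=-|w|^{r-2}w+G(t,x,w)\quad\mbox{in }(0,+\infty)\times\R^N,
\end{equation}
with data $w(0)=w_0$ and $w'(0)=w_1$. Here $r>1$, primes denote time derivatives, and $G=\partial F/\partial v$ for a given function $F(t,x,v)$. The corresponding WIE functional is
\begin{equation}\label{WIE}
\mathcal F_\eps(w):=\int_0^{+\infty}\!\!\int_{\R^N}e^{-t/\eps}\left\{\frac{\eps^2}{2}|w''|^2+\frac12|\nabla w|^2+\frac1r|w|^r-F(t,x,w)\right\}dx\,dt,
\end{equation}
and the two data act as constraints in its minimization.

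\medskip

For $F\equiv0$, even $r$ and smooth compactly supported data, De Giorgi \cite{DG} conjectured that the minimizers $w_\eps$ converge to a solution as $\eps\to0$. Serra and Tilli proved this up to subsequences in \cite{ST}, and treated a large class of potential energies in \cite{ST2}. Tentarelli and Tilli \cite{TT} added a source term, which is replaced by suitable approximations inside the functional. Mainini and Percivale \cite[Theorem 2.1]{MP} then showed that the source can be left unchanged, and may depend on $w$, under a Laplace transformability condition. Our aim is to give a simpler proof of this last result, with the same hypotheses and all of its conclusions.

\medskip

The difficulty lies in the energy estimate. One would like to test the Euler-Lagrange equation with a multiple of $w_\eps'$, but $w_\eps'$ is not known to have enough regularity in space or in time. The papers \cite{ST,ST2,TT,MP} therefore use inner variations, that is, reparametrizations of time. In \cite{MP} these have to be corrected so as to preserve the initial velocity, the forcing term has to be differentiated along them, and a nonsmooth reparametrization has to be reached by approximation. The resulting differential inequality is combined with a separate estimate at $t=0$ and with a Gronwall-type argument from \cite{TT}. Finally, a uniform dual bound on $w_\eps''$ is proved in order to recover the initial velocity.

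We replace these steps by two explicit test functions. For fixed $\tau\ge0$, the first one is
\begin{equation}\label{test}
\xi(t):=\int_0^t a(s)\,w_\eps'(s)\,ds=\int_0^t a'(s)\,\bigl(w_\eps(t)-w_\eps(s)\bigr)\,ds,\qquad a(t):=e^{\min\{t,\tau\}/\eps}-1 .
\end{equation}
By the first expression, the inertial term yields the increment of the kinetic energy on $[0,\tau]$ plus a nonnegative quantity. By the second, $\xi$ is as regular in space as $w_\eps$, and convexity of the potential energy takes the place of the chain rule. The energy at time $\tau$ is thus compared directly with the initial one. The second test function is $(e^{t/\eps}-1-t/\eps)\eta$, where $\eta$ is smooth and need not vanish at $t=0$. It gives the limit equation and the initial velocity at the same time.

\medskip

Several ingredients come from earlier work. The exponential average $\A$ used below, the weighted Poincar\'e inequality, the comparison with $w_0+tw_1$ and the idea of an approximate energy are due to Serra and Tilli \cite{ST,ST2}. Absorbing the source into the dissipation and estimating the square root of the energy follows \cite{TT}, and the bound \eqref{fbound} is obtained as in \cite[Section 3]{MP}. Truncated exponential multipliers like $a$ are applied to the velocity field by Ortiz, Schmidt and Stefanelli \cite{OSS} for the Navier-Stokes system. For parabolic problems, convexity is combined with exponential averages of past values by B\"ogelein, Duzaar and Marcellini \cite{BDM}. What appears to be new is the use of \eqref{test} for De Giorgi's functional. On bounded time intervals, inner variations have been avoided by time discretization \cite{S} or by Moreau-Yosida regularization \cite{ABMS}; no such approximation is needed here. We refer to \cite{S2} for a survey, and to \cite{GW} for a recent use of inner variations for wave maps.

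\subsection*{Plan of the paper}
Section \ref{sec:main} contains the hypotheses and the statement. Section \ref{sec:prel} collects elementary facts on exponential averages. In Section \ref{sec:min} we construct minimizers and derive the energy estimate from their Euler-Lagrange equation. The limit $\eps\to0$ is taken in Section \ref{sec:proof}.

\section{Main result}\label{sec:main}

We write $L^2:=L^2(\R^N)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$, and $w(t):=w(t,\cdot)$.

\subsection{Assumptions}\label{sec:ass}
The hypotheses are those of \cite{MP}. The function $F\in L^1_{loc}((0,+\infty)\times\R^N\times\R)$ is of class $C^1$ in its last variable for a.e.\ $(t,x)$. We set
\[
G:=\frac{\partial F}{\partial v},\qquad f(t,x):=\sup_{v\in\R}|G(t,x,v)|,\qquad \phi(t):=\|f(t)\|,
\]
and we require that, for some $\eps_F\in(0,1/2)$,
\begin{gather}
\phi\in L^\infty(0,T)\ \mbox{ for all }T>0,\qquad \int_0^{+\infty}e^{-t/(2\eps_F)}\phi(t)^2\,dt<+\infty,\label{hypf}\\
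\sup_{\eps\in(0,\eps_F)}\frac1\eps\int_0^{+\infty}\!\!\int_{\R^N}e^{-t/\eps}|F(t,x,0)|\,dx\,dt<+\infty.\label{hypF}
\end{gather}
By the definition of $f$, for a.e.\ $(t,x)$ and all $v_1,v_2\in\R$ we have
\begin{equation}\label{lip}
|F(t,x,v_1)-F(t,x,v_2)|\le f(t,x)\,|v_1-v_2|.
\end{equation}

\subsection{Energy functionals}
Let $H:=H^1(\R^N)\cap L^r(\R^N)$, normed by the sum of the two norms, and let $\langle\cdot,\cdot\rangle$ be the duality between $H'$ and $H$. For $h,k\in H$ put
\[
W(h):=\int_{\R^N}\Bigl(\frac12|\nabla h|^2+\frac1r|h|^r\Bigr)dx,\qquad
\langle DW(h),k\rangle:=\int_{\R^N}\bigl(\nabla h\cdot\nabla k+|h|^{r-2}hk\bigr)\,dx,
\]
and let $W:=+\infty$ on $L^2\setminus H$. Since $W$ is convex,
\begin{equation}\label{convex}
\langle DW(h),h-k\rangle\ge W(h)-W(k)\qquad\mbox{for all }h,k\in H.
\end{equation}
Given $w_0,w_1\in H$, we minimize $\mathcal F_\eps$ over $\mathcal V^0_\eps:=\{w\in\mathcal V_\eps: w(0)=w_0,\ w'(0)=w_1\}$, where
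\[
\mathcal V_\eps:=\Bigl\{w\in \bigcap_{T>0}H^2((0,T);L^2):\ \int_0^{+\infty}e^{-t/\eps}\|w''(t)\|^2\,dt<+\infty\Bigr\}.
\]
Elements of $\mathcal V_\eps$ are identified with their representatives in $C^1([0,+\infty);L^2)$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $F$ be as in Subsection {\rm\ref{sec:ass}} and let $w_0,w_1\in H$. For every $\eps\in(0,\eps_F)$, the functional $\mathcal F_\eps$ attains its minimum on $\mathcal V_\eps^0$. If $(\eps_n)\subset(0,\eps_F)$ tends to $0$ and $w_{\eps_n}$ are any corresponding minimizers, then a subsequence of $(w_{\eps_n})$ converges to a function $w$, almost everywhere and weakly in $H^1((0,T)\times\R^N)$ for every $T>0$. The limit has the following properties.
\begin{itemize}
\item[(i)] For every $T>0$,
\[
w\in W^{2,\infty}((0,T);H')\cap H^1((0,T);L^2)\cap L^2((0,T);H^1(\R^N))\cap L^r((0,T)\times\R^N).
\]
\item[(ii)] Equation \eqref{wave} holds in $\mathcal D'((0,+\infty)\times\R^N)$, and $w(0)=w_0$, $w'(0)=w_1$ a.e.\ in $\R^N$.
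\item[(iii)] With $\mathcal E(t):=\frac12\|w'(t)\|^2+W(w(t))$ and $\mathcal E_0:=\frac12\|w_1\|^2+W(w_0)$, for a.e.\ $t>0$ we have
\begin{equation}\label{energy}
\sqrt{\mathcal E(t)}\le B(t):=\sqrt{\mathcal E_0}+\frac1{\sqrt2}\int_0^t\phi(s)\,ds\le\sqrt{\mathcal E_0}+\sqrt{\frac t2\int_0^t\phi(s)^2\,ds}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{MP} the theorem is phrased in terms of $u(t):=w(\eps t)$ and of the functional $\mathcal J_\eps(u)=\eps^{-1}\mathcal F_\eps(w)$. This change of variable maps $\mathcal V_\eps^0$ bijectively onto the class $\mathcal U^0_\eps$ used there, so the two minimum problems are equivalent. The energy inequality of \cite{MP} is the bound by the last member of \eqref{energy}, which follows from $\sqrt{\mathcal E}\le B$ by the Cauchy-Schwarz inequality.
\end{remark}

\begin{remark}
Our proof uses the convexity of $W$, but no convexity of $F$ or of $\mathcal F_\eps$. It does not replace inner variations for the general nonconvex energies admitted in \cite{ST2,TT}.
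\end{remark}

\section{Preliminary estimates}\label{sec:prel}

From now on $\eps\in(0,\eps_F)$, and $T>0$ is arbitrary. The letter $C$ denotes positive constants that depend only on $T,r,F,\eps_F,w_0,w_1$. For measurable $\psi\ge0$ and for $L^2$-valued $z$ we define
\[
\A\psi(t):=\frac1\eps\int_t^{+\infty}e^{-(s-t)/\eps}\psi(s)\,ds,\qquad [z]_t:=\bigl(\A(\|z\|^2)(t)\bigr)^{1/2},
\]
omitting the dependence on $\eps$. Note that $\A1=1$. Also, $[z]_0$ is the norm of $z$ in $L^2(\mu_\eps)$, where $d\mu_\eps:=\eps^{-1}e^{-t/\eps}\,dx\,dt$ on $(0,+\infty)\times\R^N$.

If $\A\psi(0)<+\infty$, then $\A\psi$ is locally absolutely continuous and $\eps(\A\psi)'=\A\psi-\psi$. Hence
\begin{equation}\label{ode}
\int_{t_1}^{t_2}(\A\psi-\psi)\,dt=\eps\A\psi(t_2)-\eps\A\psi(t_1)\qquad\mbox{for }0\le t_1\le t_2.
\end{equation}
For measurable $\psi,\theta\ge0$, Tonelli's theorem gives
\begin{equation}\label{fubini}
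\frac1\eps\int_0^{+\infty}e^{-t/\eps}\psi(t)\int_0^t\theta(s)\,ds\,dt=\int_0^{+\infty}e^{-s/\eps}\theta(s)\,\A\psi(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:prel}
For every $\tau\in[0,T]$ and every $w\in\mathcal V_\eps$ we have
\begin{gather}
\A\phi(\tau)\le[f]_\tau\le C,\label{fbound}\\
[w-w(\tau)]_\tau\le2\eps[w']_\tau\le 2\eps\|w'(\tau)\|+4\eps^2[w'']_\tau,\label{poincare}\\
\A\bigl(\phi\,\|w-w(\tau)\|\bigr)(\tau)\le\frac{\eps^2}4[w'']_\tau^2+C\eps\bigl(1+\|w'(\tau)\|\bigr).\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{fbound} is Jensen's. For $s\ge1$ the map $\eps\mapsto\eps^{-1}e^{-s/\eps}$ increases on $(0,1)$. Splitting the integral at $s=1$, we get
\[
[f]_\tau^2=\frac1\eps\int_0^{+\infty}e^{-s/\eps}\phi(\tau+s)^2\,ds\le\|\phi\|^2_{L^\infty(0,T+1)}+\frac{e^{T/\eps_F}}{\eps_F}\int_0^{+\infty}e^{-s/\eps_F}\phi(s)^2\,ds,
\]
and the right-hand side is finite by \eqref{hypf}.

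If $z\in H^1((\tau,R);L^2)$ for all $R>\tau$ and $z(\tau)=0$, an integration by parts gives
\[
\int_\tau^Re^{-t/\eps}\|z\|^2\,dt\le2\eps\int_\tau^Re^{-t/\eps}(z,z')\,dt .
\]
Using the Cauchy-Schwarz inequality and letting $R\to+\infty$, we find $[z]_\tau\le2\eps[z']_\tau$. The choices $z=w-w(\tau)$ and $z=w'-w'(\tau)$ yield \eqref{poincare}.

Finally, the left-hand side of \eqref{tail} is at most $[f]_\tau[w-w(\tau)]_\tau\le C\eps\|w'(\tau)\|+C\eps^2[w'']_\tau$, and Young's inequality concludes the proof.
\end{proof}

We shall twice use the following standard consequence of Egorov's theorem: if $1<p<\infty$, a bounded sequence in $L^p$ of a $\sigma$-finite measure that converges a.e.\ also converges weakly, to the same limit.

\section{Minimizers, Euler-Lagrange equation and energy estimate}\label{sec:min}

\begin{lemma}\label{lem:exist}
The functional $\mathcal F_\eps$ has a minimizer in $\mathcal V_\eps^0$. Every minimizer $w_\eps$ satisfies
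\begin{equation}\label{level}
\A W_\eps(0)\le W(w_0)+C\eps,\qquad\mbox{where } W_\eps(t):=W(w_\eps(t)).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hypF}, \eqref{lip} and \eqref{fbound}, the function $F(t,x,w_0)$ is $\mu_\eps$-integrable. So $\eps^{-1}\mathcal F_\eps$ differs by a constant from
\[
I(z):=\frac{\eps^2}2[z'']_0^2+\A(W(z))(0)-P(z),\qquad P(z):=\int\bigl(F(t,x,z)-F(t,x,w_0)\bigr)\,d\mu_\eps .
\]
By \eqref{lip} and \eqref{tail} with $\tau=0$, we have $|P(z)|\le\frac{\eps^2}4[z'']_0^2+C\eps$ on $\mathcal V_\eps^0$. Thus $I$ is well defined there, possibly equal to $+\infty$, and bounded below. For $\ell(t):=w_0+tw_1$, convexity gives $W(\ell(\eps s))\le W(w_0)+\eps W(\ell(s))$, whence
\[
I(\ell)\le\int_0^{+\infty}e^{-s}W(\ell(\eps s))\,ds+C\eps\le W(w_0)+C\eps .
\]
Consequently every $z\in\mathcal V_\eps^0$ with $I(z)\le I(\ell)$ satisfies
\begin{equation}\label{sublevel}
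\frac{\eps^2}4[z'']_0^2+\A(W(z))(0)\le W(w_0)+C\eps .
\end{equation}
In particular, \eqref{level} holds for every minimizer.

Now take a minimizing sequence with $I(z_n)\le I(\ell)$. By \eqref{sublevel} and \eqref{poincare}, the functions $z_n,z_n',z_n'',\nabla z_n$ are bounded in $L^2(\mu_\eps)$, and $z_n$ is bounded in $L^r(\mu_\eps)$. Along a subsequence they converge weakly in these spaces to some $z$ and to its corresponding derivatives, and $z_n\to z$ a.e.\ by Rellich's theorem. Weak convergence in $H^2((0,T);L^2)$ preserves the initial data, so $z\in\mathcal V_\eps^0$. The sequence $|z_n-z|$ is bounded in $L^2(\mu_\eps)$ and tends to $0$ a.e., hence weakly. Therefore
\[
|P(z_n)-P(z)|\le\int f\,|z_n-z|\,d\mu_\eps\to0 .
\]
The other terms of $I$ are weakly lower semicontinuous, so $z$ is a minimizer.
\end{proof}

In the rest of the paper $w_\eps$ is any minimizer. By \eqref{level}, we have $\nabla w_\eps\in L^2(\mu_\eps)$, $w_\eps\in L^r(\mu_\eps)$ and $w_\eps\in L^1((0,T);H)$. We call $\xi\in\mathcal V_\eps$ \emph{admissible} if $\xi(0)=\xi'(0)=0$, $\nabla\xi\in L^2(\mu_\eps)$ and $\xi\in L^r(\mu_\eps)$.

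\begin{lemma}\label{lem:EL}
For every admissible $\xi$,
\begin{equation}\label{EL}
\frac1\eps\int_0^{+\infty}e^{-t/\eps}\Bigl\{\eps^2(w_\eps'',\xi'')+\langle DW(w_\eps),\xi\rangle-\bigl(G(t,\cdot,w_\eps),\xi\bigr)\Bigr\}\,dt=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $w_\eps+\delta\xi\in\mathcal V^0_\eps$ for all $\delta\in\R$. For $|\delta|\le1$, the $\delta$-derivative of the braces in \eqref{WIE}, evaluated at $w_\eps+\delta\xi$, is bounded in absolute value by
\[
\eps^2(|w_\eps''|+|\xi''|)|\xi''|+(|\nabla w_\eps|+|\nabla\xi|)|\nabla\xi|+(|w_\eps|+|\xi|)^{r-1}|\xi|+f|\xi| .
\]
This function belongs to $L^1(\mu_\eps)$ by H\"older's inequality, \eqref{fbound} and \eqref{poincare}. We may therefore differentiate under the integral sign at $\delta=0$.
\end{proof}

The next lemma is the core of the proof. It concerns the approximate energy
\[
E_\eps(t):=\frac12\|w_\eps'(t)\|^2+\A W_\eps(t).
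\]

\begin{lemma}\label{lem:key}
For every $\tau\in[0,T]$,
\begin{equation}\label{key}
E_\eps(\tau)\le\mathcal E_0+\int_0^\tau\A\phi(s)\,\|w_\eps'(s)\|\,ds+C\eps\bigl(1+\|w_\eps'(\tau)\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $w:=w_\eps$, and let $a$ and $\xi$ be as in \eqref{test}. The two expressions for $\xi$ agree by an integration by parts, since $a(0)=0$. The function $a$ is nonnegative, bounded and Lipschitz, with
\[
a'(t)=\eps^{-1}e^{t/\eps}\ \mbox{ for }t<\tau,\qquad a'(t)=0\ \mbox{ for }t>\tau .
\]
From $\xi'=aw'$ and $\xi''=a'w'+aw''$ we see that $\xi\in\mathcal V_\eps$ and $\xi(0)=\xi'(0)=0$. Moreover, $\xi(t)-a(t)w(t)=-\int_0^ta'w\,ds$ is bounded in $H$, uniformly in $t\ge0$. Hence $\xi$ is admissible. We set $\kappa:=e^{-\tau/\eps}a(\tau)\in[0,1)$ and estimate the three terms of \eqref{EL}.

\smallskip
\emph{Inertial term.} Since $a\ge0$ on $(0,\tau)$ and $a=a(\tau)$ on $(\tau,+\infty)$,
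\begin{equation}\label{t1}
\begin{aligned}
\eps\int_0^{+\infty}e^{-t/\eps}(w'',\xi'')\,dt&=\int_0^\tau(w'',w')\,dt+\eps\int_0^{+\infty}e^{-t/\eps}a\,\|w''\|^2\,dt\\
&\ge\frac12\|w'(\tau)\|^2-\frac12\|w_1\|^2+\kappa\eps^2[w'']_\tau^2 .
\end{aligned}
\end{equation}

\emph{Potential term.} Since $a'\ge0$, the second expression for $\xi$ and \eqref{convex} give, for a.e.\ $t$,
\[
\langle DW(w(t)),\xi(t)\rangle\ge W_\eps(t)\int_0^ta'(s)\,ds-\int_0^ta'(s)W_\eps(s)\,ds .
\]
We apply \eqref{fubini} to each of the two terms on the right, and then use \eqref{ode}:
\begin{equation}\label{t2}
\frac1\eps\int_0^{+\infty}e^{-t/\eps}\langle DW(w),\xi\rangle\,dt\ge\frac1\eps\int_0^\tau(\A W_\eps-W_\eps)\,ds=\A W_\eps(\tau)-\A W_\eps(0).
\end{equation}

\emph{Forcing term.} For $t>\tau$ we have $\xi(t)=\xi(\tau)+a(\tau)(w(t)-w(\tau))$. Thus, for all $t\ge0$,
\[
\|\xi(t)\|\le\int_0^{\min\{t,\tau\}}e^{s/\eps}\|w'(s)\|\,ds+a(\tau)\,\|w(t)-w(\tau)\|\,\mathbf 1_{(\tau,+\infty)}(t).
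\]
We use $\|G(t,\cdot,w)\|\le\phi(t)$, then \eqref{fubini} for the first summand and \eqref{tail} for the second:
\begin{equation}\label{t3}
\begin{aligned}
\frac1\eps\int_0^{+\infty}e^{-t/\eps}\bigl(G(t,\cdot,w),\xi\bigr)\,dt&\le\int_0^\tau\A\phi\,\|w'\|\,ds+\kappa\,\A\bigl(\phi\,\|w-w(\tau)\|\bigr)(\tau)\\
&\le\int_0^\tau\A\phi\,\|w'\|\,ds+\frac{\kappa\eps^2}4[w'']_\tau^2+C\eps\bigl(1+\|w'(\tau)\|\bigr).
\end{aligned}
\end{equation}

Insert \eqref{t1}--\eqref{t3} in \eqref{EL}. The term with $[w'']_\tau^2$ in \eqref{t3} is absorbed by the one in \eqref{t1}, and $\frac12\|w_1\|^2+\A W_\eps(0)\le\mathcal E_0+C\eps$ by \eqref{level}. This proves \eqref{key}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Minimizers exist by Lemma \ref{lem:exist}. Let $Q_T:=(0,T)\times\R^N$.

\medskip
\textbf{Step 1. Uniform bounds.}
The number $S:=\max_{[0,T]}\|w_\eps'\|$ is finite by continuity. From \eqref{key} and \eqref{fbound} we get $\frac12S^2\le C(1+S)$, so $S\le C$. Then \eqref{key} gives
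\[
E_\eps(t)\le y(t):=\mathcal E_0+C\eps+\int_0^t\A\phi\,\|w_\eps'\|\,ds\qquad\mbox{on }[0,T].
\]
We have $y>0$ and $y'\le\A\phi\,\sqrt{2y}$, that is, $(\sqrt y)'\le\A\phi/\sqrt2$. By \eqref{ode} and \eqref{fbound}, $\int_0^t\A\phi\,ds\le\int_0^t\phi\,ds+C\eps$. Hence $\sqrt{y}\le B+C\sqrt\eps$, and so $E_\eps\le B^2+C\sqrt\eps$ on $[0,T]$. Applying \eqref{ode} to $W_\eps$, we conclude that for $0\le t_1<t_2\le T$
\begin{equation}\label{integrated}
\int_{t_1}^{t_2}\Bigl(\frac12\|w_\eps'\|^2+W_\eps\Bigr)dt\le\int_{t_1}^{t_2}E_\eps\,dt+\eps E_\eps(t_1)\le\int_{t_1}^{t_2}B^2\,dt+C\sqrt\eps .
\end{equation}

\medskip
\textbf{Step 2. Compactness and energy inequality.}
By \eqref{integrated} and $w_\eps(0)=w_0$, the minimizers are bounded in $H^1(Q_T)$ and in $L^r(Q_T)$. By Rellich's theorem and a diagonal argument, a subsequence of $(w_{\eps_n})$ converges to some $w$, a.e.\ and weakly in both spaces for every $T$. All limits below are taken along this subsequence. Weak convergence in $H^1((0,T);L^2)$ gives $w(0)=w_0$. Weak lower semicontinuity in \eqref{integrated} gives $\int_{t_1}^{t_2}\mathcal E\,dt\le\int_{t_1}^{t_2}B^2\,dt$ for all $0\le t_1<t_2$. Thus $\mathcal E\le B^2$ a.e., which proves (iii).

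\medskip
\textbf{Step 3. The limit equation.}
Let $\eta\in C_c^\infty(\R\times\R^N)$, and choose $T$ so that $\eta=0$ for $t\ge T$. The function $\xi:=(e^{t/\eps}-1-t/\eps)\,\eta$ is admissible. Setting $\beta_\eps(t):=1-(1+t/\eps)e^{-t/\eps}$, we compute
\[
e^{-t/\eps}\xi=\beta_\eps\eta,\qquad\eps^2e^{-t/\eps}\xi''=\eta+\rho_\eps,\qquad\rho_\eps:=2\eps(1-e^{-t/\eps})\,\eta'+\eps^2\beta_\eps\,\eta''.
\]
Since $\rho_\eps(0)=0$, an integration by parts in the first term of \eqref{EL} yields
\begin{equation}\label{weakeps}
\int_0^T\Bigl\{-(w_\eps',\eta'+\rho_\eps')+\langle DW(w_\eps),\beta_\eps\eta\rangle-\bigl(G(t,\cdot,w_\eps),\beta_\eps\eta\bigr)\Bigr\}\,dt=(w_1,\eta(0)).
\end{equation}
For $t>0$ we have $0\le\beta_\eps\le1$, $\beta_\eps\to1$ and $0\le\eps\beta_\eps'\le1$. It follows that $\|\rho_\eps'(t)\|\le C_\eta(e^{-t/\eps}+\eps)$, with $C_\eta$ depending only on $\eta$. Hence $\rho_\eps'\to0$ in $L^2(Q_T)$, while $\beta_\eps\eta\to\eta$ in $L^2((0,T);H^1(\R^N))$ and in $L^r(Q_T)$.

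On the other hand, $w_\eps'$ and $\nabla w_\eps$ converge weakly in $L^2(Q_T)$. The functions $|w_\eps|^{r-2}w_\eps$ are bounded in $L^{r/(r-1)}(Q_T)$ and converge a.e., hence weakly, to $|w|^{r-2}w$. Finally, $G(t,x,w_\eps)\to G(t,x,w)$ in $L^2(Q_T)$ by dominated convergence, since $|G|\le f\in L^2(Q_T)$. Passing to the limit in \eqref{weakeps}, we obtain
\begin{equation}\label{weak}
-\int_0^{+\infty}(w',\eta')\,dt=(w_1,\eta(0))+\int_0^{+\infty}\langle q,\eta\rangle\,dt,\qquad q(t):=G(t,\cdot,w(t))-DW(w(t)).
\end{equation}
In particular, \eqref{wave} holds in the sense of distributions.

\medskip
\textbf{Step 4. Regularity and initial velocity.}
By H\"older's inequality,
\[
\|q(t)\|_{H'}\le\phi(t)+\|\nabla w(t)\|+\|w(t)\|_{L^r(\R^N)}^{r-1},
\]
so $q\in L^\infty((0,T);H')$ for every $T$, by \eqref{hypf} and (iii). In \eqref{weak} take $\eta=\zeta(t)h(x)$, with $\zeta\in C_c^\infty(\R)$ and $h\in C_c^\infty(\R^N)$. As $C_c^\infty(\R^N)$ is dense in $H$, we find
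\[
-\int_0^{+\infty}\zeta'w'\,dt=\zeta(0)\,w_1+\int_0^{+\infty}\zeta q\,dt\qquad\mbox{in }H'.
\]
Since $\zeta$ is arbitrary, this means that $w'(t)=w_1+\int_0^tq(s)\,ds$ in $H'$ for a.e.\ $t>0$. Therefore $w\in W^{2,\infty}((0,T);H')$ for every $T$, and the continuous representative of $w'$ takes the value $w_1\in L^2$ at $t=0$. Together with Steps 2 and 3, this proves (i) and (ii).
\end{proof}

\end{document}
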